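# Linearly stable choreographies of the spatial N-body problem with many equal masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct linearly stable simple choreographies of the Newtonian $N$-body problem in $\mathbf R^3$ with $N=3\cdot2^k$ equal masses. There are infinitely many for each $k\le20$. The same holds for every $k$, unless one of four numbers formed from the Floquet exponents of the figure eight is a dyadic rational. The solutions are stable under all spatial perturbations, and they continue to linearly stable periodic solutions for all nearby unequal masses. The main tool is a doubling theorem, which puts two copies of a stable choreography in orbit about each other and determines every multiplier of the result.

**AMS classification number:** 70F10, 70F15, 70H12, 70H14, 37J25

## 1. Introduction

Consider $N$ masses $m_a$ at positions $q_a\in\mathbf R^3$, with center of mass at the origin. Their motions are the critical points of the action $\int L\,dt$, where
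$$L=\frac12\sum_a m_a|\dot q_a|^2+\sum_{a<b}\frac{m_am_b}{|q_a-q_b|}.$$
A *simple choreography* is a collision-free periodic solution in which all bodies follow one closed curve with equal time lags.

For a periodic solution with nonzero angular momentum, fix the energy and the angular momentum, and divide out time shifts and rotations about the momentum axis. The solution is *linearly stable* if the reduced monodromy matrix, of size $6N-12$, is diagonalizable with all eigenvalues on the unit circle. This is the spatial form of the definition in [OX2].

Many choreographies are known, but very few are stable [Si1]. The figure eight of Moore [Mo] and Chenciner–Montgomery [CM] is linearly stable [KS1, Ro] and KAM stable [KS2]. Further stable three-body choreographies are certified in [CCLY]. Ouyang and Xie [OX1, OX2] found the star pentagon and related four-body choreographies. They checked planar stability by computer and observed that it survives a change of masses. We know of no published linearly stable simple choreography with more than four bodies.

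In this paper such solutions are built from copies of the eight.

> **The construction.** Stand the eight with its short axis vertical and let it spin slowly about that axis. Put two copies on a wide, nearly circular, horizontal orbit about each other. Treat the result as one cluster and repeat.

The nontrivial multipliers of the eight are $e^{\pm2\pi i\nu_1}$ and $e^{\pm2\pi i\nu_2}$. By [KS1, KS2], with errors below $5\cdot10^{-8}$,
$$\nu_1=0.00842272,\qquad \nu_2=0.29809253 .$$
We use the condition
$$(H_k)\qquad 2^k\nu_1,\quad 2^k\nu_2,\quad 2^k(\nu_1+\nu_2),\quad 2^k(\nu_2-\nu_1)\ \notin\ \mathbf Z .$$
For $k=20$ the fractional parts are about $0.86$, $0.67$, $0.53$, $0.81$, with errors below $0.11$. Hence $(H_k)$ holds for all $k\le 20$.

**Theorem 1.1 (Stable Choreographies).** *Let $1\le k\le20$, or more generally let $k\ge1$ satisfy $(H_k)$. The spatial problem with $N=3\cdot2^k$ equal masses has infinitely many linearly stable simple choreographies, no two related by a scaling, an isometry or a time shift.*

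**Theorem 1.2 (Unequal Masses).** *Each of these choreographies continues to a linearly stable periodic solution of the same period for all masses $(m_1,\dots,m_N)$ close enough to $(1,\dots,1)$.*

**Remark 1.3.** (1) We do not prove $(H_k)$ for all $k$. It holds for all $k$ exactly when none of $\nu_1,\nu_2,\nu_2\pm\nu_1$ is a dyadic rational. Unconditionally, the theorems cover $N=6,12,24,\dots,3145728$.

(2) We quote computer-assisted facts about the three-body eight from [KS1, KS2, Ma]. Apart from the short calculation in Lemma 3.1, no computation is needed for any $N$.

(3) Replacing bodies by tight clusters is a classical way to obtain periodic solutions; see [FG]. The phase locking of two binaries is studied in [BV]. The new points here are that upright eights lock stably *in phase*, and that the remaining neutral phase is locked by a multipole of very high order which we show to be nonzero.

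The paper is organized as follows. Section 2 proves the doubling theorem. Section 3 treats the spinning eight. Section 4 verifies the hypotheses of the doubling theorem at every stage. Section 5 proves the two theorems.

## 2. Existence and linear stability of doubled solutions

All masses equal $1$ until Section 5. Write points as $(\zeta,h)\in\mathbf C\times\mathbf R$. Let $\mathbf i=(1,0)$ and $\mathbf k=(0,1)$, and let $R_\theta$ be the rotation about $\mathbf k$. Time averages are written $\langle\cdot\rangle$, and $\|f\|^2=\langle|f|^2\rangle$.

A *relative choreography of type* $(\tau,\theta)$ is a non-rigid, collision-free $n$-body solution with
$$q(t+\tau)=R_\theta\sigma q(t),$$
where $\sigma$ is an $n$-cycle of the labels. Its *multipliers* are the eigenvalues of the linearized time-$\tau$ map followed by $(R_\theta\sigma)^{-1}$. We assume $\theta\notin\pi\mathbf Z$, so the angular momentum is $J\mathbf k$. The *trivial* multipliers are $1$, counted four times, and $e^{\pm i\theta}$.

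**Definition 2.1.** An *elliptic family* is an analytic family of relative choreographies, with $\tau$ fixed and $\theta$ as parameter, in which $1$ has multiplicity exactly four and all other multipliers are simple and of modulus one. The *slope* of a multiplier $e^{i\gamma(\theta)}$ is $\gamma'(\theta)$. A multiplier is *affine* if its slope is constant.

By Newtonian scaling, the Hessian of $\langle L\rangle$ with respect to the rates of time shift and of rotation is
$$\mathsf M=\begin{pmatrix}-\frac29\langle L\rangle&-\frac13J\\-\frac13J&\tau\,dJ/d\theta\end{pmatrix}.$$
Define
$$Q_0=\sum_a(2h_a^2-|\zeta_a|^2),\qquad Q_1=\sum_ah_a\zeta_a,\qquad Q_2=\sum_a\zeta_a^2,$$
and for two configurations put
$$B(q,q')=2Q_0Q_0'-16\operatorname{Re}Q_1\overline{Q_1'}+\operatorname{Re}Q_2\overline{Q_2'} .$$

Fix a member $q$ of an elliptic family with $\theta=2\pi p/M$, where $M>6$ and $\gcd(M,pn)=1$. Put $P=M\tau$ and $q^\sharp(t)=R_\pi q(t+P/2)$. Let $\mathsf K$ be the Hessian at $(\phi,\alpha)=(0,0)$ of $\langle B(q(t),R_\alpha q^\sharp(t+\phi))\rangle$, and let
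$$\mathcal Z=\Big\langle\sum_{a,b}(\zeta_a-\zeta_b^\sharp)^M\Big\rangle .$$

**Theorem 2.2 (Doubling).** *Assume:*

- (D1) *$J>0$, $\langle Q_0\rangle\ne0$, $\mathsf M$ is invertible, and $-\mathsf M^{-1}\mathsf K$ has two distinct positive eigenvalues.*
- (D2) *No nontrivial multiplier satisfies $\lambda^M=1$, and two distinct ones with equal $M$-th powers have different slopes.*
- (D3) *$\mathcal Z\neq0$.*

*For small $s>0$ put $\epsilon=s^2$ and $\omega=\sqrt{2n}\,s^3$. Then there is an elliptic family of $2n$ bodies of type $(P/2,\ \pi+\omega P/2)$.*

*In the frame rotating with speed $\omega$, its positions are $u^1-r/2$ and $u^2+r/2$. The functions $u^1$, $u^2$ and $r-\epsilon^{-1}\mathbf i$ are analytic in $s$ at $0$, with values $R_{\alpha_0}q$, $R_{\alpha_0}q^\sharp$ and $0$ there, for some $\alpha_0$. The multipliers other than $1$ are as follows.*

1. *Each nontrivial $\lambda$ gives two multipliers $\pm\lambda^{M/2}+o(\epsilon^3)$, with the Krein sign of $\lambda$. Here $\lambda$ is computed for one cluster of type $(\tau,\theta+\omega\tau)$ with Lagrangian $L-\frac n4\epsilon^3Q_0$.*
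2. *Eight multipliers tend to $\pm1$ and have slopes tending to $\pm1$. Those with slope tending to $1$ have the Krein sign of $e^{i\theta}$.*
3. *Six multipliers tend to $\pm1$ and have slopes tending to $0$. Their arguments are distinct modulo $\pi$.*

*No nontrivial multiplier of the new family is identically an integer power of its trivial multiplier $-e^{i\omega P/2}$.*

### 2.1. Existence

Let $L_\omega$ be the $n$-body Lagrangian in the rotating frame. We seek critical points of the action of
$$L_\omega(u^1)+L_\omega(u^2)+\frac n4|\dot r+\omega\mathbf k\times r|^2+\sum_{a,b}|r-u^1_a+u^2_b|^{-1}$$
under the boundary conditions
$$u^1(t+\tfrac P2)=R_\pi u^2(t),\qquad u^2(t+\tfrac P2)=R_\pi\sigma^Mu^1(t),\qquad r(t+\tfrac P2)=-R_\pi r(t).\tag{2.1}$$
These are relative choreographies of the stated type, because (2.1) permutes the bodies by a $2n$-cycle.

By (D2), the time-$P$ map of $q$, relabelled by $\sigma^{-M}$, has the eigenvalue $1$ with multiplicity six. The derivatives of $q$ in $\tau$ and $\theta$ give two Jordan chains. So the kernel of the second variation at $q$ consists exactly of the time shift and the three rotations.

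Write $u^1=gv$, with $g\in SO(3)$ and $v-q$ orthogonal to this kernel. Write $r=\epsilon^{-1}(1+\delta)\mathbf i+\tilde r$, with $\langle\tilde r\rangle=0$. These choices fix the overall time shift and the overall rotation. The analytic implicit function theorem in $H^1$ solves the equations for $(v,\tilde r)$ and leaves a reduced mean action $F$.

Put $g=g_\beta R_\alpha$, where $g_\beta$ is the tilt by a small horizontal rotation vector $\beta$. A time shift by $\tau$ shows that $F$ has period $2\pi/M$ in $\alpha$.

To find the dependence on $\alpha$, we count degrees in $g$.

- The multipole of order $j\geq 2$ in the interaction has size $\epsilon^{j+1}$ and is a polynomial of degree at most $j$ in $g$.
- The terms of $L_\omega$ containing $\omega^j$, $j=1,2$, have size $\epsilon^{3j/2}$ and degree at most $j$.

Each term of the convergent expansion of $F$ is multilinear in these perturbations. It can depend on $\alpha$ only if its total degree is at least $M$. Every such term is $O(s\epsilon^{M+1})$, except the multipole of order $M$ evaluated on the unperturbed motion. At $\beta=\delta=0$, the $\alpha$-dependent part of that multipole is $c\,\epsilon^{M+1}\operatorname{Re}(e^{iM\alpha}\mathcal Z)$, with $c=2\cdot4^{-M}\binom{2M}M$.

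The leading terms in $\delta$ and $\beta$ are
$$n^2\epsilon\big[\tfrac12(1+\delta)^2+(1+\delta)^{-1}\big]+2\omega J\cos|\beta| .$$
Both are nondegenerate at $0$. Terms containing only $\omega$ are critical at $\beta=0$, and terms containing only $\omega$ and the quadrupole are even in $\beta$. So the equations for $\delta$ and $\beta$ have an analytic solution with $\delta=O(\epsilon^2)$ and $\beta=O(\epsilon^{5/2})$. Also $\tilde r=O(\epsilon^4)$. What remains is
$$f(\alpha)=\text{const}+c\,\epsilon^{M+1}\big(\operatorname{Re}(e^{iM\alpha}\mathcal Z)+O(s)\big).$$
By (D3), $f$ has a nondegenerate maximum and a nondegenerate minimum, both analytic in $s$. We take the one at which
$$f''\,\det\mathsf M/\mathsf M_{11}<0.\tag{2.2}$$

### 2.2. The multipliers

At $s=0$ the multipliers are the numbers $\pm\lambda^{M/2}$, together with $\pm1$ of total multiplicity $18$.

**Multipliers away from $\pm1$.** Without the interaction, the numbers $\pm\lambda(\theta+\omega\tau)^{M/2}$ are separated by at least a constant times $\omega$, by (D2). Their spectral projections are bounded.

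In the tilted frames of the clusters, the interaction adds $\frac n4\epsilon^3(3\operatorname{Re}Q_2-Q_0)+O(\epsilon^4)$ to each cluster Lagrangian. This is $o(\omega)$, so these multipliers stay simple. By the symmetry $\lambda\mapsto1/\bar\lambda$ they stay on the unit circle, and they keep their Krein signs. The first-order effect of $\operatorname{Re}Q_2$ vanishes on averaging over the rotations by multiples of $2\pi/M$. This proves (1).

**Multipliers near $\pm1$.** The multiplier $1$ occurs at least four times. So it suffices to find fourteen other distinct multipliers on the unit circle near $\pm1$.

Take the second variation on fields $e^{i\nu t}w(t)$, where $w$ satisfies (2.1) with the right sides multiplied by $\pm1$. Eliminate all directions except the following:

- the two *phases* of $u^1$, namely its time shift and its rotation about $\mathbf k$;
- its two *tilts*;
- the constant variations of $r$, which are horizontal for $+$ and vertical for $-$.

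This gives matrices $H_\pm(\nu)$, analytic in $(\nu,s)$ and Hermitian for real $\nu$. Each zero of $\det H_\pm$ gives a multiplier $\pm e^{i\nu P/2}$.

If each cluster is replaced by a point mass in the interaction, then $H_\pm$ is block diagonal, by the symmetry of order $M$. Up to factors $1+O(|\nu|+\omega)$, the phase block and the tilt block (in a circular basis) are
$$2\nu^2\mathsf M\qquad\text{and}\qquad 2J\operatorname{diag}(\nu-\omega,\,-\nu-\omega).$$
Indeed, the phases are commuting symmetries with mean inertia $\mathsf M$. The tilt block vanishes on the exact tilted solutions $\nu=\pm\omega$, and its value at $\nu=0$ comes from $2\omega J\cos|\beta|$. The $r$-blocks of $H_+$ and $H_-$ are those of a circular Kepler orbit:
$$\frac n2\begin{pmatrix}\nu^2+3\omega^2&2i\omega\nu\\-2i\omega\nu&\nu^2\end{pmatrix}\qquad\text{and}\qquad\frac n2(\nu^2-\omega^2).$$

The rest of the interaction adds the following.

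- To the tilt block it adds $O(\epsilon^3)$, with diagonal entries $\frac32n\epsilon^3\langle Q_0\rangle+o(\epsilon^3)$ for $\nu=O(\omega)$.
- To the tilt–$r$ entries it adds $O(\epsilon^4)$, and to the $r$-block $O(\epsilon^5)$.
- To every entry involving a phase it adds $O(\epsilon^5+\epsilon^3|\nu|)$.

For the last estimate, consider the mean action with independent phases for the two clusters. A term involving only one cluster does not depend on its time shift, and does not depend on its rotation angle below order $\epsilon^{M+1}$. The first term involving both clusters is the multipole of order four.

Averaging over rotations by multiples of $2\pi/M$ turns that multipole into $\frac3{64}\epsilon^5(8h^4-24h^2|\zeta|^2+3|\zeta|^4)$, summed over the differences $(\zeta,h)=u_a^1-u_b^2$. The part involving both clusters is $\frac9{32}\epsilon^5B(u^1,u^2)$. Thus the phase block of $H_-(0)$ is $\frac98\epsilon^5\mathsf K+o(\epsilon^5)$.

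We now find the zeros on three scales. In each case a real analytic function converges, after rescaling, to a polynomial with simple real zeros.

*(a) Put $\nu=\omega+\epsilon^3\eta$.* After rescaling, each of $\det H_\pm$ converges to $\eta\,(2J\eta+\frac32n\langle Q_0\rangle)$. Together with the mirror zeros near $-\omega$, this gives eight distinct multipliers. On the tilt and Kepler modes at $\nu=\omega$, the form $\partial_\nu H_\pm$ is positive because $J>0$. This gives the Krein signs in (2).

*(b) Put $\nu=\epsilon^{5/2}\eta$.* The tilt block and the $r$-block are invertible. Eliminating them changes the phase block of $H_-$ by $o(\epsilon^5)$. The limit is $\det(2\eta^2\mathsf M+\frac98\mathsf K)$, which has four simple real zeros by (D1).

*(c) The last pair.* In $H_+$ put $\nu=\omega\hat\nu$, multiply the tilt directions by $\omega^{1/2}$, and divide the matrix by $\omega^2$. By the estimates above, the result converges, locally uniformly in $\hat\nu$, to the block diagonal matrix.

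Use as two basis directions the exact symmetries: the overall time shift, and $\epsilon$ times the overall rotation. Near $\hat\nu=0$, eliminate the tilts and the radial direction. On the two symmetry directions and $\alpha$, the remaining matrix is
$$\begin{pmatrix}0&i\hat\nu\Gamma\\-i\hat\nu\Gamma^T&\omega^{-2}f''\end{pmatrix}+\hat\nu^2\,\mathsf N(\hat\nu,s).$$
Here $\mathsf N(0,0)$ has the block $2\mathsf M$ on the phases and the entry $-n/6$ on the overall rotation. The upper left block has no term linear in $\hat\nu$, because energy and angular momentum commute.

By Noether's identity, $\omega\Gamma$ consists, up to the factor $\epsilon$ in the basis, of the $\alpha$-derivatives of the mean energy and the mean angular momentum along the reduced family of Section 2.1. The degree count applies to these means as well, and gives $\Gamma=O(\epsilon^{M-3})$. Since $\omega^{-2}f''$ has exact order $\epsilon^{M-2}$, the contribution of $\Gamma$ is negligible. So there are zeros with
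$$\nu^2=-\frac{f''\,\mathsf M_{11}}{2\det\mathsf M}\,(1+o(1)).$$
They are real by (2.2).

We have found $8+4+2=14$ multipliers, so the family is elliptic. All exponents are convergent Puiseux series in $s$, so their expansions may be differentiated. This gives the slopes.

Finally, an integer power of $-e^{i\omega P/2}$ tends to $\pm1$. A multiplier equal to such a power is therefore of kind (2) or (3). Its slope then shows that it coincides with a trivial multiplier, which is impossible. ∎

## 3. The spinning figure eight

Scale the eight $e(t)$ to period $2\pi$. Let $x(t),y(t)\in\mathbf R^3$ list the coordinates of the three bodies along its long and short axes. We use the following computer-assisted results of Maissouradze [Ma, Sections 3, 4, 8 and Theorems 2, 5, 7], rescaled and rounded.

**(E1)** We have $x_a(t)=x_0(t+2\pi a/3)$, and likewise for $y$. The functions $x_0$ and $y_0$ are odd, with $x_0(t+\pi)=-x_0(t)$ and $y_0(t+\pi)=y_0(t)$. The angular momentum is zero. Moreover $r_{ab}^2>0.44$, and
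$$|x(0)|^2+|y(0)|^2=1.9820\ldots,\qquad\langle L\rangle=\tfrac32(\|\dot x\|^2+\|\dot y\|^2)=3.8789\ldots$$

**(E2)** Let $\mathcal Q(w)=\|\dot w\|^2-\langle\sum_{a<b}r_{ab}^{-3}(w_a-w_b)^2\rangle$. Its kernel contains $x$ and $y$. Suppose $w_a(t)=w_0(t+2\pi a/3)$, with $w_0$ odd and $\sum w_a=0$. If $w$ is orthogonal to $x$ and $y$, then $\mathcal Q(w)\ge13\|w\|^2$.

**(E3)** The kernel of the spatial second variation consists of the time shift and the rotations. For each of the long, short and normal axes there is a locally unique analytic branch of eights spinning about that axis with speed $\Omega$; these are the families of [CFM]. Their angular momenta are $I\Omega+O(\Omega^3)$, where $I=I_x,I_y,I_n$ respectively. Numerically these constants are $-1.404$, $3.785$ and $-0.385$. We use only the coarse bounds
$$-1.41<I_x<-1.40,\qquad3.78<I_y<3.79,\qquad-0.42<I_n<-0.32 .$$

From now on the short axis is vertical, and $\mathcal F_0$ denotes the branch spinning about it. By local uniqueness, its members are relative choreographies of type $(\tau_0,\pi+\Omega\tau_0)$ with $\tau_0=\pi/3$. They keep the symmetry which reverses time and turns space by $\pi$ about the normal axis. Reflection in the plane of the eight changes $\Omega$ to $-\Omega$.

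Put $X=|x|^2$, $Y=|y|^2$ and $C=x\cdot y$. On the eight, $(Q_0,Q_1,Q_2)=(2Y-X,\,C,\,X)$. Define
$$k_0=16\|\dot C\|^2-2\|2\dot Y-\dot X\|^2-\|\dot X\|^2,\qquad k_1=4\|X\|^2-16\|C\|^2 .$$

**Lemma 3.1.** *We have $0<k_1<2k_0$, $X>2Y$ and $y(0)\neq0$. The maximum $u_*$ of the differences $x_a-x_b$ is attained only at the times $t\in\tau_0\mathbf Z$, each time by one ordered pair, and it is nondegenerate.*

*Proof.* Consider the trial choreography, obtained by rounding the numerical solution in [Si2],
$$\tilde x_0=1.0959\sin t-0.0253\sin5t-0.0058\sin7t,$$
$$\tilde y_0=0.3373\sin2t+0.0557\sin4t-0.0030\sin8t .$$
Its mean kinetic energy is less than $1.29297$. Its mean potential is $\sqrt3\,\langle S^{-1/2}\rangle$, where
$$S=(1.0959\cos t+0.0253\cos5t-0.0058\cos7t)^2+(0.3373\cos2t-0.0557\cos4t-0.003\cos8t)^2 .$$
Expanding $S$ in cosines shows that $\operatorname{Re}S>0.1$ for $|\operatorname{Im}t|\le\frac14$. So the trapezoidal rule with step $\pi/36$ has error at most $6.4/(e^{18}-1)$. It gives $\langle S^{-1/2}\rangle<1.49306$. Hence the trial loop has mean Lagrangian less than $\langle L\rangle+2\cdot10^{-4}$.

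Convexity gives $1/\tilde r\ge3/(2r)-\tilde r^2/(2r^3)$. Sum this over pairs and use the virial identity. This yields
$$\mathcal Q(\tilde x)+\mathcal Q(\tilde y)<4\cdot10^{-4}.$$
Write $\tilde x=c_1x+w^1$ and $\tilde y=c_2y+w^2$, with $w^j$ orthogonal to $x$ and $y$. By (E1) and (E2), $\|w^j\|<0.0056$ and $\|\dot w^j\|<0.027$. Since $|w^j|^2$ is even with period $\pi/3$, it follows that $|w^j|<0.014$ everywhere.

The quantities $|\tilde x(0)|$, $|\tilde y(0)|$, $\|\dot{\tilde x}\|$, $\|\dot{\tilde y}\|$ are about $1.3661$, $0.3412$, $1.3520$, $0.8706$. So $y(0)\ne0$, and the ratio of the two numbers in (E1) forces
$$0.7<\varkappa:=c_1^2/c_2^2<1.4 .$$
To four decimals,
$$\tilde X=1.8025+0.0641\cos6t-0.0004\cos12t,$$
$$\tilde Y=0.1753-0.0594\cos6t+0.0005\cos12t,$$
$$\tilde C=-0.4761\cos3t+0.0100\cos9t .$$
Removing $w^1$ and $w^2$ changes the derivatives of these functions by less than $0.114$, $0.052$ and $0.083$ in norm. Therefore, after multiplying $X,Y,C$ by $c_1^2$,
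$$1.7<X<1.91,\qquad Y<0.25\varkappa,\qquad|C|<0.52\sqrt\varkappa,$$
$$\|\dot X\|<0.39,\qquad\|\dot Y\|<0.31\varkappa,\qquad\|\dot C\|>0.92\sqrt\varkappa .$$
These give $X>2Y$, $k_0>7.9$ and $5<k_1<15$.

Finally, each $c_1(x_a-x_b)$ is within $0.02$ of $\tilde x_a-\tilde x_b$. So $u_*$ can be attained only within $0.4$ of a time in $\tau_0\mathbf Z$, by the two bodies which are outermost on that interval. Their difference is even about that time. It is strictly concave there, since both bodies accelerate inward. ∎

**Lemma 3.2.** *For small $\Omega>0$, $\mathcal F_0$ is an elliptic family. Four of its nontrivial multipliers are even in $\Omega$, and at $\Omega=0$ their sixth powers are $e^{\pm2\pi i\nu_1},e^{\pm2\pi i\nu_2}$. The other two, the wobble multipliers, are $-e^{\pm i\nu_w\tau_0}$, where $\nu_w=b\Omega+O(\Omega^2)$ and $6<b<7$.*

*If $\kappa Q_0$ is added to $L$, then $\Omega\,\partial_\kappa\nu_w|_{\kappa=0}$ has a nonzero limit as $\Omega\to0$.*

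*Proof.* At $\Omega=0$ there are four simple planar multipliers. They stay on the unit circle, and they are even in $\Omega$ by reflection. The multiplier $1$ occurs four times, and $-1$ occurs four times, from the tilts.

Write a nearby motion as $g(t)(e(t)+\xi(t))$. Then $L$ depends on $g$ only through its angular velocity $w$. The eight has zero angular momentum. So for slowly varying $g$, eliminating $\xi$ leaves to leading order the rigid body Lagrangian
$$\tfrac12(I_xw_x^2+I_yw_y^2+I_nw_n^2)+\kappa\langle Q_0(ge)\rangle ,$$
whose coefficients are, by definition, those of (E3).

In the spinning frame, the reduced Hermitian matrix on the tilts is therefore
$$\begin{pmatrix}I_x\nu^2+(I_n-I_y)\Omega^2-6\kappa\langle Y\rangle&i(I_x+I_n-I_y)\Omega\nu\\-i(I_x+I_n-I_y)\Omega\nu&I_n\nu^2+(I_x-I_y)\Omega^2+6\kappa\langle X-Y\rangle\end{pmatrix},$$
up to analytic terms of higher order in $(\nu,\Omega,\kappa)$. For $\kappa=0$ its determinant has the simple zeros $\pm\Omega$ and $\pm b\Omega$, where
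$$b^2=(1-I_y/I_x)(1-I_y/I_n)\in(36,49).$$
At $\nu=b\Omega$, the $\kappa$-derivative of the determinant is
$$6\Omega^2\big[\langle X-Y\rangle(I_xb^2+I_n-I_y)-\langle Y\rangle(I_nb^2+I_x-I_y)\big].$$
This is negative, because $X>2Y$ and $I_x<I_n<0$. The $\nu$-derivative has exact order $\Omega^3$. ∎

The vectors $x(0)$ and $y(0)$ have zero entry for one body, which we call the *middle body*. The same holds at every time in $\tau_0\mathbf Z$.

**Lemma 3.3.** *Let $\hat\eta$ be the horizontal part of the linear response of $\mathcal F_0$ to the potential $\operatorname{Re}Q_2$. Let $t$ be a complex time within $O(\Omega)$ of $\tau_0\mathbf Z$ at which the long axis is within $O(\Omega)$ of $\mathbf i$. For small $\Omega$, the middle body $c$ has $\hat\eta_c(t)\ne0$.*

*Proof.* Let $\vartheta$ be the angle between the long axis and $\mathbf i$. In the spinning frame the forcing has frequency $2\Omega$, and only the two phases respond strongly. Their inertia is $\operatorname{diag}(-\frac29\langle L\rangle,I_y)+O(\Omega)$, and the mean potential is $\langle X\rangle\cos2\vartheta+O(\Omega)$.

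At the time $t$, the time shift $\delta\phi$ and the rotation $\delta\alpha$ are therefore $O(\Omega^{-1})$, while
$$\delta\dot\alpha=\frac{\langle X\rangle}{I_y\Omega}+O(1).$$
The whole response is
$$\delta\alpha\,\mathbf k\times q+\delta\phi\,\dot q+\delta\dot\alpha\,\partial_\Omega q+O(1),$$
where $\partial_\Omega q$ is taken in the spinning frame.

For the middle body the first term is $O(1)$, and the second lies in the plane of the eight up to $O(1)$. So it suffices to show that the normal component $d_c$ of $\partial_\Omega q_c$ at $\Omega=0$, $t=0$ is nonzero.

At $t=0$ the bodies lie on a line, and the two outer bodies have the same velocity. The component of $\partial_\Omega(J\mathbf k)$ along this line is therefore a multiple of $d_a+d_b-2d_c=-3d_c$. This component is nonzero, because $I_y\ne0$ and $y(0)\ne0$. ∎

## 4. Existence of new solutions

Fix $k\ge2$ satisfying $(H_k)$. We construct elliptic families $\mathcal F_1,\dots,\mathcal F_k$, where $\mathcal F_j$ has $3\cdot2^j$ bodies and time $\tau_j$. First $\Omega$ is chosen small, depending on $k$. Each later parameter $s$ is small compared with all previous choices.

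We carry along the following property, for a large number $K$ depending on the stage.

$(A_K)$ *Every affine nontrivial multiplier either has integer slope, or its limit as $s\to0$ is not a root of unity of order at most $K$.*

### 4.1. The first doubling

Take $M=2^kM'$, with $M'$ a large prime, and take $p$ odd. Then $q^\sharp=q$ up to labels. As $\Omega\to0$,
$$\mathsf K\to\operatorname{diag}(k_0,-k_1),\qquad\mathsf M\to\operatorname{diag}(-\tfrac29\langle L\rangle,I_y).$$
By Lemma 3.1, (D1) holds.

For (D3), note that $\mathcal Z$ is a positive multiple of the integral, over a time $\tau_0$, of $\sum_{a<b}(\zeta_a-\zeta_b)^M$. For small $\Omega$, the maximum in Lemma 3.1 becomes a single dominant nondegenerate saddle near the real axis. Laplace's method gives $\mathcal Z\ne0$ for large $M$, locally uniformly in $\theta$.

For (D2), choose $\theta_*$ near $\pi$ with two properties. Every non-affine multiplier has irrational slope at $\theta_*$. Every nonconstant ratio of two multipliers, trivial ones included, has nonzero derivative at $\theta_*$. Let $p$ run through a long string of consecutive odd integers with $2\pi p/M$ near $\theta_*$.

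- If $\lambda$ is not affine, then $\lambda^M$ avoids the roots of unity of order at most $K$ for all but a small proportion of these $p$.
- An affine planar multiplier is constant. By $(H_k)$, it satisfies $\lambda^M\ne1$ for large $M'$. Constant ratios are handled in the same way.
- If the wobble multipliers are affine, then $\lambda^M=e^{\pm2\pi ib(p-M/2)}$. Here $p-M/2$ is odd and $b\notin\mathbf Z$. So $\lambda^M=1$ cannot hold for two consecutive $p$.

Thus some $p$ satisfies (D2), and Theorem 2.2 gives $\mathcal F_1$.

The wobble multipliers of $\mathcal F_1$ are not affine. Indeed, by Theorem 2.2(1) their exponent is $\nu_w(\Omega+\omega,\kappa)+o(\omega^2)$, with $\kappa=-\omega^2/8$. By Lemma 3.2, the coefficient of $\omega^2$ has exact order $1/\Omega$. Hence $(A_K)$ holds for $\mathcal F_1$, with $K$ as large as we wish.

### 4.2. Keeping the eights in phase

Let $1\le j<k$, and let $\theta=\pi+\omega\tau_j$ be the parameter of $\mathcal F_j$. We double at
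$$\theta=\pi+\pi l/M,\qquad l>0\text{ odd},\quad M\equiv1\pmod 4,\quad\gcd(M,3l)=1,$$
with $l$ fixed and $M$ large. Thus $p=(M+l)/2$ and $M\omega\tau_j=\pi l$. By induction, $\tau_j/\tau_0$ is an integer divisible by $2^{k-j}$.

With each member of $\mathcal F_j$ we associate a uniformly spinning eight $E(t)=R_{\Omega't+\alpha'}e(t)$. Here $\Omega'$ is the sum of $\Omega$ and all the $\omega$ used so far, and $\alpha'$ is the sum of the angles $\alpha_0$. Up to labels, $E(t+\tau_j)=R_\theta E(t)$.

Since $\tau_j/2$ is a multiple of $\tau_0$, a time shift by $\tau_j/2$ rotates $E$ by $\theta/2$ or by $\theta/2+\pi$. So for one parity of $p$, that is, for $l$ in one class modulo $4$, we have $E^\sharp=E$. We always take $l$ in this class.

By induction the following statements hold, the first on a fixed strip about the real $t$-axis.

**(S1)** Each of the $2^j$ triples equals $E(t)+O(\Omega)$, translated by a center whose velocity is much smaller than $\Omega$.

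**(S2)** For $\mu=0,1,2$,
$$e^{i\mu\omega t}\frac d{dt}\big(e^{-i\mu\omega t}Q_\mu\big)=2^j\frac d{dt}Q_\mu(E)+O(\Omega).$$

Statement (S1) is immediate from Theorem 2.2. For (S2), note that $r$ contributes $O(\epsilon^3)$ to the left side. So the left side for the next family tends to the derivative of $Q_\mu(q)+Q_\mu(q^\sharp)$, suitably rotated.

In this sum, consider the large means of $e^{-i\mu\omega t}Q_\mu$. For $\mu=0$ the mean has zero derivative. For $\mu=1$ it vanishes, by the symmetry of type $(\tau_j,\pi+\omega\tau_j)$. For $\mu=2$ it cancels between $q$ and $q^\sharp$, since $e^{i\omega M\tau_j}=-1$. The remaining parts add, because $E^\sharp=E$.

We can now check (D1) for small $s$. The outer orbit dominates $J$ and $\langle Q_0\rangle$, so $J>0$ and $\langle Q_0\rangle<0$. Use the phase variables $\phi$ and $\epsilon^{-1}(\alpha+\omega\phi)$.

In these variables $\mathsf M$ tends to a negative definite diagonal matrix. By (S2), $\mathsf K_{11}=4^j(k_0+O(\Omega))>0$. The off-diagonal entry of $\mathsf K$ is $O(\epsilon)$. The entry $\mathsf K_{22}$ is positive of order $\epsilon^{-2}$, because the large means of $Q_2$ for $q$ and $q^\sharp$ have opposite signs. So $-\mathsf M^{-1}\mathsf K$ has two positive eigenvalues, one bounded and one large.

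### 4.3. The locking integral does not vanish

**Lemma 4.1.** *For some $l$ in the chosen class, $\mathcal Z\ne0$ for all $M\equiv1\pmod4$ outside a set of density zero.*

*Proof.* Write $\tau=\tau_j$. In the rotating frame, let $Z_a(t)$ be the horizontal positions of the first half of the bodies of $\mathcal F_j$. Up to labels they have period $2\tau$.

Put $\iota=-i^{\,l}$. The bodies of $q$ are then $\iota^mZ_a(t+m\tau/2)$ for $m=0,2$. Those of $q^\sharp$ are given by the same formula for $m=1,3$. Shifting time shows that the four choices of two groups contribute equally to $\mathcal Z$. So $\mathcal Z$ is a nonzero multiple of
$$\int_0^{2\tau}e^{i\pi lt/\tau}\sum_{a,b}\big(Z_a(t)-\iota Z_b(t+\tau/2)\big)^Mdt .$$
Write
$$Z_a(t)-\iota Z_b(t+\tau/2)=-\frac{1-\iota}{2\epsilon}+D_{ab}(t;s).$$
Then $D_{ab}$ is analytic in $s$ at $0$. Since $M=\pi l/(\omega\tau)$ is a constant times $s^{-3}$, the integral is a nonzero multiple of
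$$G(s)=\int_0^{2\tau}e^{i\pi lt/\tau}\sum_{a,b}\Big(1-\frac{2\epsilon D_{ab}}{1-\iota}\Big)^{M(s)}dt .$$

The function $G$ is holomorphic for small complex $s\ne0$. Each power in it equals $\exp(zD_{ab}+O(s))$, where $z$ is a constant times $1/s$. Thus $G$ has exponential type in $1/s$.

If $G\not\equiv0$, then Jensen's formula on an annulus shows that $G$ has $O(R)$ zeros with $|1/s|\le R$. These exclude only $O(M_*^{1/3})$ of the integers $M\le M_*$. So it suffices to prove $G\not\equiv0$. For this we may let $z\to\infty$ along any ray.

**The saddles.** By (S1) and the choice of $l$,
$$D_{ab}(t;0)=c_{ab}(t)+e^{i(\Omega't+\alpha')}(x_{a}-x_{b})(t)+O(\Omega),$$
where $|\dot c_{ab}|\ll\Omega$ and $x_a,x_b$ are the corresponding coordinates in the eight.

During one turn of the eight, the $c_{ab}$ hardly move. So the maximum of $\operatorname{Re}(zD_{ab})/|z|$, over real times and all pairs, is within $O(\Omega)$ plus a negligible amount of $u_*+\max\operatorname{Re}(zc_{ab})/|z|$. Values close to this occur only where $x_a-x_b$ is near its maximum and the eight is nearly aligned with the ray.

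Near each such time, $D_{ab}$ has one nondegenerate critical point $t_\varsigma$. Deform the contour locally to pass through these points. Their Gaussian factors $g_\varsigma$ lie in a narrow common sector.

For a generic ray, the dominant saddles all have the same critical value $D_*$. Also $D_{ab}(t;s)=e^{i(\alpha(s)-\alpha_0)}D_{ab}(t;0)+o(s)$. So Laplace's method gives, for some constant $c\ne0$,
$$G(s)=c\,z^{-1/2}e^{zD_*}\Big(\sum_\varsigma g_\varsigma e^{i\pi lt_\varsigma/\tau}+o(1)\Big).\tag{4.1}$$
Neither the $g_\varsigma$ nor the $t_\varsigma$ depend on $l$ within its class.

**The case $j\ge2$.** At $s=0$, each half of $\mathcal F_j$ is a member of $\mathcal F_{j-1}$. Let $\varrho'$ and $\omega'$ be its large separation and its frequency, so that $2\tau\omega'=\pi l'$ with $l'$ odd. Then
$$D_{ab}(t;0)=\tfrac12\varrho'e^{i(\omega't+\alpha_0)}(\pm1\pm\upsilon)+O(1),$$
where $\upsilon$ is a primitive eighth root of unity and the error is bounded independently of $\varrho'$.

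Suppose two dominant saddles differ in time by $m\tau/2$. They have the same value, and $|1+\upsilon|\ne|1-\upsilon|$. So $e^{i\pi l'm/4}=\pm1$, which means $4\mid m$.

Hence saddles at different times modulo $2\tau$ have different values of $e^{4\pi it_\varsigma/\tau}$. Saddles at the same time cannot cancel, since the $g_\varsigma$ lie in one sector. By the Vandermonde determinant, the sum in (4.1) is nonzero for some $l$ in the class.

**The case $j=1$.** Here the sum in (4.1) vanishes, and we need the next term. Let $\xi_a$ be the horizontal positions of the uncoupled spinning eight in the rotating frame. Since $4$ divides the integer $M$ of the first doubling, we have $\iota\xi(t+\tau/2)=\xi(t)$ exactly, up to labels.

The mean axisymmetric octupole of $\mathcal F_0$ vanishes, by its reversing symmetry. So the forced tilt $\beta$ of Section 2.1 is $O(\epsilon^{7/2})$. Therefore
$$\iota^mZ_a(t+m\tau/2)=-\iota^m\frac{1+\delta}{2\epsilon}+\xi_a+\epsilon^3\big(\eta_a+(-1)^m\tfrac94\hat\eta_a\big)+o(\epsilon^3).$$
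Here $\eta$ is the response to the $Q_0$-term of the tide, and $\hat\eta$ is as in Lemma 3.3.

Shift $t$ by $\tau$ and exchange $a$ and $b$. This preserves $\xi_a-\xi_b$ and the $\eta$-terms, and it changes the sign of $e^{i\pi lt/\tau}$. It also changes the sign of the term $\frac94\epsilon^3(\hat\eta_a+\hat\eta_b)$ in $D_{ab}$. Averaging the two forms of the integral gives
$$G(s)=\tfrac94z\epsilon^3\int_0^{2\tau}e^{i\pi lt/\tau}\sum_{a,b}e^{z(\xi_a-\xi_b)}\big(\hat\eta_a+\hat\eta_b+o(1)\big)\,dt .$$

The dominant critical values of $\xi_a-\xi_b$ form a regular polygon. Each vertex is attained at two saddles, which are exchanged by the substitution above and now contribute equally. Choose the ray so that the dominant vertex is the one nearest to the direction $\mathbf i$. At this saddle, $\hat\eta_a+\hat\eta_b=-\hat\eta_c\ne0$ by Lemma 3.3. So $G\not\equiv0$. ∎

### 4.4. Choice of the rotation angle

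**Lemma 4.2.** *Given $K'$, there is a $K$, depending only on $K'$ and $k$, with the following property. If $\mathcal F_j$ satisfies $(A_K)$, then for a set of $M$ of positive lower density, (D2) holds and the doubled family satisfies $(A_{K'})$.*

*Proof.* Consider the limits of the multipliers, their constant ratios, and the constants $c$ of the multipliers of the form $ce^{im\theta}$, $m\in\mathbf Z$. Some of these are roots of unity. Restrict $M$ to be congruent to $1$ modulo $4$, and prime to $3l$ and to the orders of all these roots.

For large $M$, nonconstant ratios of multipliers have nonzero derivative, by analyticity. Constant ratios have $M$-th power different from $1$. This gives the second part of (D2).

Now let $\lambda=e^{i\gamma(\theta)}$ be nontrivial.

- Suppose $\lambda=ce^{im\theta}$ with $m\in\mathbf Z$. Then $c\ne1$ by Theorem 2.2, so $\lambda^M=c^M\ne1$. The multipliers it produces have integer limiting slope.
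- Suppose $\lambda$ is affine with non-integer slope $b'$. Then $\lambda^M=\lambda(\pi)^Me^{i\pi b'l}$. If $\lambda(\pi)$ has finite order $d>K$, then $\lambda^M$ is a root of unity of order at most $K'$ for at most $K'^2$ classes of $M$ modulo $d$. Their relative density is at most $2K'^2/\varphi(d)$, with Euler's function $\varphi$. If $\lambda(\pi)$ has infinite order, only finitely many $M$ are affected.
- Suppose $\lambda$ is not affine. Then $M\gamma(\pi+\pi l/M)$ is eventually strictly convex or strictly concave in $M$, and its derivative converges. So it takes a given value modulo $2\pi$ only on a set of $M$ whose gaps tend to infinity.

There are fewer than $18\cdot2^k$ multipliers. For large $K$, a set of positive lower density remains. The multipliers of kinds (2) and (3) have integer limiting slopes, so $(A_{K'})$ holds. ∎

Choose the numbers $K$ backwards from the last stage. Section 4.2 and Lemmas 4.1 and 4.2 then supply $l$ and an arbitrarily large $M$ satisfying (D1)–(D3) at each stage. This constructs $\mathcal F_1,\dots,\mathcal F_k$.

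## 5. Linear stability of the periodic solutions

*Proof of Theorem 1.1.* For $k=1$ we use the first stage of the construction with $k=2$. So in all cases there is an elliptic family with $N=3\cdot2^k$ bodies and some time $\tau$.

Take $\theta=\pi+\pi/M$, with $M$ large and prime to $6$. Then $M\theta\in2\pi\mathbf Z$, so $q(t+M\tau)=\sigma^Mq(t)$. Since $\sigma^M$ is an $N$-cycle, $q$ is a simple choreography in the inertial frame.

Its reduced monodromy matrix is the $NM$-th power of a matrix whose eigenvalues are the nontrivial multipliers. These are simple and of modulus one. Hence $q$ is linearly stable.

As $M\to\infty$, the energy tends to a negative constant and $J\to\infty$. So the scale-invariant product of the energy and $J^2$ takes infinitely many values. ∎

For unequal masses the relabelling symmetry is lost, and we need the following fact.

**Lemma 5.1.** *In a family $\mathcal F_j$, $j\geq1$, with $n$ bodies, two multipliers other than $1$ whose $n$-th powers are identically equal have the same Krein sign.*

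*Proof.* Assign an ancestor to each multiplier in Theorem 2.2: it is $\lambda$ for kind (1), $e^{\pm i\theta}$ for kind (2), and $1$ for kind (3). As $s\to0$, the slope of a multiplier tends to that of its ancestor, and its square tends to the $M$-th power of its ancestor.

Suppose two multipliers of the doubled family have identically equal $2n$-th powers. Their ancestors have equal slopes at the chosen angle. By our choices, the ratio of the ancestors is therefore constant. Its $nM$-th power is $1$.

At the first stage, $(H_k)$ and the size of $M'$ force the ancestors to coincide. At later stages, the choice of $M$ forces their $n$-th powers to be identically equal. If neither ancestor is $1$, the claim follows by induction, because Krein signs are inherited.

Exactly one ancestor cannot be $1$. Otherwise the other ancestor $\lambda$ would satisfy $\lambda^n\equiv\bar\lambda^n$, although $\lambda$ and $\bar\lambda$ have opposite signs. Finally, two multipliers of kind (3) have different $2n$-th powers for small $s$. ∎

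*Proof of Theorem 1.2.* After time $N\tau$ the labelled solution returns to itself, rotated by $N\theta$. The eigenvalues of its reduced return map are the $N$-th powers of the nontrivial multipliers.

By Lemma 5.1 and analyticity, for large $M$ no two of these eigenvalues with opposite Krein signs coincide. In particular none equals $\pm1$. So the fixed point persists when the masses, the energy and the angular momentum vary slightly. By Krein's theorem [YS], its linearization stays diagonalizable with eigenvalues on the unit circle.

Since $\mathsf M$ is invertible, the energy and angular momentum can be adjusted to keep the return time $N\tau$ and the angle $N\theta$ fixed. The continued solution then has period $NM\tau$ and is linearly stable. ∎
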